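\documentclass[final]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,bbm,cite}
\def\Pr{\mathbb{P}}
\def\Ex{\mathbb{E}}
\def\ind{\mathbbm{1}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\dd{\mathrm{d}}
\def\bx{\mathbf{x}}
\def\by{\mathbf{y}}
\def\lfb{\lambda_{\mathrm{fb}}}
\def\lmf{\lambda_{\mathrm{mf}}}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newtheorem{definition}{Definition}

\title{The Stability Threshold and Latency Guarantees of Dense Wireless Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Spatial network calculus gives latency guarantees for all links of an infinite wireless network by assuming that every interferer always has a packet to send. This work determines what the links can sustain when empty queues are silent. We consider bipolar networks with Rayleigh fading and random access in the dense regime, where each link has many weak interferers. We prove that the stability threshold is given by an explicit equal-area (Maxwell) rule. When the total interference is strong, this threshold is neither the full-buffer rate nor the rate predicted by the mean-field fixed point. It is of the order of the square root of the former.

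Below the threshold, ball regulation alone yields one latency bound for all links. In Poisson networks, the bound holds for a fraction of links that tends to one. Above the threshold, the fraction of stable links tends to zero. The full-buffer rate marks a second transition, at which the latency tail of a lattice network changes from exponential to $\exp(-(\log t)^{2+o(1)})$.
\end{abstract}

\section{Introduction}
A performance guarantee for a network is a statement about its worst link. Network calculus \cite{cruz} obtains such statements for wireline systems by regulating traffic in time. Feng and Baccelli \cite{FB} carried the approach to infinite wireless networks by regulating transmitters in space. A bound on the number of transmitters in every ball bounds the interference, and hence the latency tail of every queue. This calculus has since been developed for heterogeneous powers \cite{ZZF}, scheduled cellular networks \cite{FBR}, and interference cancellation \cite{ZGB}. The queueing guarantees of \cite{FB} rest on the \emph{full-buffer} assumption that no interferer is ever idle. Its authors note that this is conservative, and they leave open whether their bounds are tight.

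Removing the assumption leads to interacting queues: a busy queue slows its neighbors, which then stay busy for longer. For finitely many users on one channel, stability has been studied through dominant systems \cite{RE}, an implicit characterization \cite{szpan}, and a many-user limit \cite{BMP}. Above its full-buffer rate, such a system can look stable for a long time before it saturates \cite{CM}. On infinite lattices, stability is known for services of the processor-sharing type \cite{SBF,SS}, where throughput does not collapse under load.

For the standard model of an infinite network, in which a packet is received if its signal-to-interference-plus-noise ratio (SINR) exceeds a threshold, the stability threshold has remained unknown. The necessary and the sufficient conditions of \cite{ZHQZ} for Poisson networks do not match. The mean-field analysis of \cite{YQP} treats the queues as independent, and lists the exact critical arrival rate as an open question.

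\subsection{A Maxwell Rule for Stability}
The present paper answers this question in the dense regime. Let $p$ be the access probability and let $\gamma$ be the normalized interference when all links are busy. If a fraction $u$ of the links are busy, independently of each other, the throughput per link is $pue^{-\gamma u}$. This suggests two candidates for the threshold, the full-buffer rate and the mean-field rate:
\[
\lfb\triangleq pe^{-\gamma},\qquad \lmf\triangleq\max_{0\le u\le1}pue^{-\gamma u}.
\]
We show that the threshold is
\begin{equation}\label{eq:star}
\lambda^*\triangleq p\sup_{0<u<1}\exp\left(\frac{u\log(1/u)}{1-u}-1-\frac{\gamma(1+u)}{2}\right).
\end{equation}
For $\gamma>1$, one has $\lfb<\lambda^*<\lmf$. The full-buffer bound is too small by a factor of about $e^{\gamma/2-1}$ for large $\gamma$. The mean-field prediction is too large, even though every link has many weak interferers.

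The reason is spatial. Between $\lfb$ and $\lmf$, the network has a lightly loaded phase and a saturated phase. In an infinite network, saturated regions of every size appear somewhere. Stability depends on whether a large saturated region is eroded from its boundary, and $\lambda^*$ is the rate at which this stops.

\subsection{Summary of the Method}
Equal-area rules are known to decide the direction of fronts in nonlocal bistable equations \cite{BFRW} and the thresholds of spatially coupled codes \cite{KRU}. Our analysis of the limiting equation in Section~\ref{sec:profiles} adapts the potential-function argument of \cite{YJNP}.

The main difficulty is to pass from that equation to the queues. For particle systems with bounded states, this is done by block constructions \cite{BG,DN}, in which a defect is removed in a time proportional to its diameter. Here the queues inside a saturated region keep growing while its boundary is eroded. A region of radius $r$ therefore survives for a time \emph{exponential} in $r$, during which new defects appear. Section~\ref{sec:repair} gives a multiscale argument, in the spirit of \cite{gacs}, that tolerates such slow repair. It uses the fact that creating a defect has a cost proportional to its area.

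\subsection{Performance Guarantees in Wireless Networks}
Section~\ref{sec:model} states the results. Section~\ref{sec:below} proves the guarantees below $\lambda^*$, for all links under ball regulation and for almost all links of a Poisson network. Section~\ref{sec:above} proves that neither the threshold nor the exponent of the latency tail can be improved.

\section{Wireless Queues in Dense Bipolar Networks}\label{sec:model}

\subsection{System Model}
We use the discrete-time model of \cite[Sec.~IV-E]{FB}, with random access added. Let $b(x,r)$ be the open ball of radius $r$ centered at $x$, and let $o$ be the origin. Let $\Phi_1$ be a stationary ergodic point process of finite intensity on $\R^2$. It is \emph{strongly $(\sigma,\rho,\nu)$-ball regulated} \cite{FB} if, for all $r\ge 0$, $\Phi_1(b(o,r))\le\sigma+\rho r+\nu r^2$ a.s. By a change of scale we may take $\nu=\pi$. A \emph{perturbed lattice} is a stationary lattice of intensity one whose points are moved by uniformly bounded displacements. It is strongly $(\sigma,\rho,\pi)$-ball regulated for some $\sigma,\rho$.

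For an integer $N$, the transmitters are $\Phi=N^{-1/2}\Phi_1=\{x_i\}$. Transmitter $x_i$ has a receiver $y_i$ at distance $\tau$, and the directions are arbitrary stationary marks. The path loss $\ell$ is continuous and non-increasing, with $\ell(0)=1$ and $\int_0^\infty r\ell(r)\dd r<\infty$. The noise power is $W>0$. Fading is Rayleigh, and i.i.d.\ over transmitter-receiver pairs and slots.

Link $i$ has a first-in-first-out queue of length $Q_i(t)$, with $Q_i(0)=0$. Write $B_i(t)=\ind(Q_i(t)>0)$. In slot $t$, the link receives $A_i(t)\sim\mathrm{Bernoulli}(\lambda)$ packets, with $\lambda\in(0,1)$, and draws an access variable $X_i(t)\sim\mathrm{Bernoulli}(p)$, with $p\in(0,1]$. It transmits if $B_i(t)X_i(t)=1$, and the packet leaves if the SINR exceeds $\theta$. The case $p=1$ is that of \cite{FB}.

The \emph{dense regime} is
\[
N\to\infty,\qquad \theta=\vartheta/N,\qquad \tau\to0,
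\]
with $\vartheta>0$ and $\ell,W,p,\lambda$ fixed. It describes spread-spectrum links whose processing gain grows with the number of interferers. Time is always taken to infinity at fixed $N$.

Let $g_{ij}\triangleq\theta\ell(\|x_j-y_i\|)/\ell(\tau)$ for $j\ne i$, and $g_{ii}\triangleq0$. Given the set of active transmitters, the receptions are independent, with success probabilities
\[
P_i(t)=e^{-\theta W/\ell(\tau)}\prod_j\frac{1}{1+g_{ij}B_j(t)X_j(t)}.
\]
Hence we can construct the queues as
\[
Q_i(t+1)=\big(Q_i(t)-X_i(t)\ind(U_i(t)\le P_i(t))\big)^++A_i(t),
\]
where the $U_i(t)$ are uniform on $[0,1]$. The \emph{marks} $A_i(t),X_i(t),U_i(t)$ are all independent, and we define them for all $t\in\Z$. With $I_i(t)\triangleq\sum_jg_{ij}B_j(t)X_j(t)$, we have
\begin{equation}\label{eq:P}
e^{-I_i(t)-\theta W/\ell(\tau)}\le P_i(t)\le e^{-I_i(t)/(1+\theta/\ell(\tau))}.
\end{equation}
Finally, let
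\[
J(y)\triangleq p\vartheta\ell(\|y\|),\qquad\gamma\triangleq\int_{\R^2}J(y)\dd y .
\]

\subsection{Performance Metrics}
Conditioning on $\Phi$ includes the receiver locations. Let
\[
\bar F_i(q)\triangleq\sup_{t\ge0}\Pr(Q_i(t)>q\mid\Phi).
\]
Link $i$ is \emph{stable} if $\bar F_i(q)\to0$ as $q\to\infty$. It is \emph{overloaded} if $\liminf_tQ_i(t)/t>0$ a.s.\ given $\Phi$. The \emph{fraction} of links with a property is its Palm probability.

Queue length and latency have tails of the same type. A packet arriving in slot $t$ stays for at least $Q_i(t)$ slots. If it stays for more than $d$ slots, the arrivals of the next $d$ slots are all queued behind it. This has probability at most $(\bar F_i(\lambda d/2)+e^{-\lambda d/8})/\lambda$.

\subsection{Main Results}
\begin{theorem}[Stability threshold]\label{thm:main}
Let $\lambda^*$ be given by (\ref{eq:star}).
\begin{enumerate}
\item Let $\lambda<\lambda^*$ and let $\Phi_1$ be strongly $(\sigma,\rho,\pi)$-ball regulated. For every large $N$, there is a deterministic function $\zeta$, with
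\[
\zeta(q)=\exp\big(-(\log q)^{2-o(1)}\big),\quad q\to\infty,
\]
such that a.s.\ $\bar F_i\le\zeta$ for all links $i$.
\item Let $\lambda<\lambda^*$ and let $\Phi_1$ be Poisson with intensity one. For every large $N$ there is such a $\zeta$, and the fraction of links with $\bar F_i\le\zeta$ tends to one as $N\to\infty$.
\item Let $\lambda>\lambda^*$ and let $\Phi_1$ have intensity one. The fraction of overloaded links tends to one as $N\to\infty$. If $\Phi_1$ is a perturbed lattice, all links are overloaded for every large $N$.
\end{enumerate}
\end{theorem}

\begin{theorem}[Latency regimes]\label{thm:tail}
Let $\Phi_1$ be a perturbed lattice. For every large $N$, the following hold for all links.
\begin{enumerate}
\item If $\lambda<\lfb$, then $\bar F_i(q)\le Ce^{-cq}$ for constants $C,c>0$.
\item If $\lfb<\lambda<\lambda^*$, then $\bar F_i(q)=\exp(-(\log q)^{2+o(1)})$.
\end{enumerate}
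\end{theorem}

The first part of Theorem~\ref{thm:tail} is the full-buffer argument of \cite{FB}. The second part shows that exponential guarantees end where that argument ends, although all moments of the latency remain finite up to $\lambda^*$.

\begin{remark}[Poisson networks]
A network is $\varepsilon$-stable \cite{ZHQZ} if at most a fraction $\varepsilon$ of its queues are unstable. By Theorem~\ref{thm:main}, the critical arrival rate for $\varepsilon$-stability of a Poisson network converges to $\lambda^*$, for every $\varepsilon\in(0,1)$.
\end{remark}

\subsection{The Three Rates}
For a normalized load $\kappa>0$, define the potential
\[
V(u)\triangleq G(u)-\gamma u^2/2,\qquad G(u)\triangleq u\log(u/\kappa)-u,
\]
on $[0,1]$. Its critical points solve $u=\kappa e^{\gamma u}$, which is the mean-field equation at $\lambda=p\kappa$. Let $\Xi(u)$ be the exponent in (\ref{eq:star}), with $\Xi(0)=-1-\gamma/2$, and let $\kappa^*\triangleq\lambda^*/p$. A direct computation gives
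\begin{equation}\label{eq:V}
V(u)-V(1)=(1-u)\big(\log\kappa-\Xi(u)\big).
\end{equation}
Thus the saturated state $u=1$ is the unique minimizer of $V$ if $\kappa>\kappa^*$, and it is not a minimizer if $\kappa<\kappa^*$.

As $u\to1$, $\Xi(u)=-\gamma+(\gamma-1)(1-u)/2+O((1-u)^2)$. Hence $\lambda^*\ge\lfb$, with strict inequality if $\gamma>1$. If $\gamma\le1$ and $\kappa>e^{-\gamma}$, then $V'<0$, so the three rates coincide. If $\gamma>1$ and $\kappa=1/(e\gamma)$, then $V$ is strictly decreasing and $V'(1)<0$, so $\lambda^*<\lmf=p/(e\gamma)$. As $\gamma\to\infty$, $\lambda^*\sim pe^{-1-\gamma/2}$. Table~\ref{tab} gives some values.

\begin{table}[t]
\centering
\caption{The three rates, divided by $p$.}\label{tab}
\begin{tabular}{|c|c c c|}
\hline
$\gamma$ & full buffer & threshold $\lambda^*$ & mean field\\
\hline\hline
2 & 0.135 & 0.168 & 0.184\\
4 & 0.0183 & 0.0529 & 0.0920\\
8 & 0.00034 & 0.0068 & 0.046\\
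\hline
\end{tabular}
\end{table}

\section{Local Regularity and Load Profiles}\label{sec:profiles}

\subsection{Definitions}
\begin{definition}[Regular point]
A point $z\in\R^2$ is \emph{$\varepsilon$-regular from above} if $\Phi(b(z,r))\le10Nr^2$ for all integers $r\ge1$, and
\[
\Phi(b(y,\varepsilon))\le(1+\varepsilon)N\pi\varepsilon^2\quad\text{for all }y\in b(z,1/\varepsilon).
\]
It is \emph{$\varepsilon$-regular} if also $\Phi(b(y,\varepsilon))\ge(1-\varepsilon)N\pi\varepsilon^2$ for these $y$.
\end{definition}

\begin{definition}[Reference queue]
The reference queue of link $j$ with parameter $s\in(0,1]$ and start time $t_0$ is given by $\tilde Q_j(t_0)=0$ and
\[
\tilde Q_j(t+1)=\big(\tilde Q_j(t)-X_j(t)\ind(U_j(t)\le s)\big)^++A_j(t).
\]
\end{definition}

\subsection{Properties}
Reference queues have three elementary properties.
\begin{itemize}
\item (Independence) Those of different links are independent.
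\item (Load) $\Pr(\tilde Q_j(t)>0)$ increases with $t$ to $\min\{1,\lambda/(ps)\}$. If $ps-\lambda$ is bounded below by a positive constant, then $\tilde Q_j(t)$ has a geometric tail, uniformly in $t$ and $s$.
\item (Comparison) If $Q_j(t)\le\tilde Q_j(t)$ and $P_j(t)\ge s$, then $Q_j(t+1)\le\tilde Q_j(t+1)$. The same holds with all three inequalities reversed.
\end{itemize}

\begin{lemma}[Regular points]\label{lem:reg}
Fix $\varepsilon,\delta\in(0,1)$.
\begin{enumerate}
\item If $\Phi_1$ is strongly $(\sigma,\rho,\pi)$-ball regulated, then for large $N$, a.s.\ all points are $\varepsilon$-regular from above. For a perturbed lattice, they are all $\varepsilon$-regular.
\item If $\Phi_1$ has intensity one, the fraction of links at distance less than one from an $\varepsilon$-regular point tends to one.
\item If $\Phi_1$ is Poisson with intensity one, there is $\xi_N\to0$ such that, for every finite $\mathcal A\subset\delta\Z^2$, the probability that no point of $\mathcal A$ is $\varepsilon$-regular from above is at most $\xi_N^{|\mathcal A|}$.
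\end{enumerate}
\end{lemma}
\begin{proof}
See Appendix~\ref{app:reg}.
\end{proof}

\begin{lemma}[Mean interference]\label{lem:mean}
Fix $R\ge1$, $\varepsilon>0$, and finitely many uniformly continuous functions $u\colon\R^2\to[0,1]$. There are an integer $D\ge R$ and $\varepsilon_0\in(0,1)$ such that the following holds for large $N$. If $z$ is $\varepsilon_0$-regular from above and $x_i\in b(z,R)$, then $\sum_{x_j\notin b(z,D)}g_{ij}\le\varepsilon$ and
\[
p\sum_jg_{ij}u(x_j-z)\le(J*u)(x_i-z)+\varepsilon .
\]
If $z$ is $\varepsilon_0$-regular, the left side is also at least $(J*u)(x_i-z)-\varepsilon$.
\end{lemma}
\begin{proof}
See Appendix~\ref{app:mean}.
\end{proof}

We use Hoeffding's inequality in the following form. A sum of $O(N)$ independent terms, each of size $O(1/N)$, deviates from its mean by more than a fixed $\varepsilon$ with probability at most $2e^{-cN}$. Note that $g_{ij}=O(1/N)$.

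\subsection{Bubbles and Droplets}
Let $m_\kappa(s)\triangleq\min\{1,\kappa e^s\}$. If the local fraction of busy links is $u(\cdot)$, a link at $y$ is served at a rate close to $pe^{-(J*u)(y)}$. It is then busy for a fraction $m_\kappa((J*u)(y))$ of the time. We need one lightly loaded profile that sustains itself in saturated surroundings, and one saturated profile that sustains itself in empty surroundings.

Both come from the same iteration. Fix a ball $O=b(o,r)$ and a boundary value $\omega\in\{0,1\}$. For $v\colon O\to[0,1]$, let $\bar v$ be its extension by $\omega$, and define
\[
\mathcal E(v)\triangleq\int_O\big[G(v)-\omega v\,(J*\ind_{O^c})\big]-\frac12\int_O\!\int_OJ(x-y)v(x)v(y).
\]
Let $v'=m_\kappa(J*\bar v)$ on $O$ and $d=v'-v$. Since $J$ is even,
\begin{align*}
\mathcal E(v')-\mathcal E(v)={}&\int_O\big[G(v')-G(v)-d\,(J*\bar v)\big]\\
&-\frac12\int_O\!\int_OJ(x-y)d(x)d(y).
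\end{align*}
The first integral is non-positive, because $m_\kappa(s)$ minimizes $G(u)-su$ over $[0,1]$. The double integral is non-negative if $d$ has a constant sign.

The map $v\mapsto v'$ preserves order. So if $v_0'\ge v_0$ or $v_0'\le v_0$, its iterates converge monotonically. By dominated convergence, the limit $v$ satisfies
\begin{equation}\label{eq:fix}
v=m_\kappa(J*\bar v)\text{ on }O,\qquad\mathcal E(v)\le\mathcal E(v_0).
\end{equation}
Since $J$ is integrable, a constant $u$ has $\mathcal E(u)=\pi r^2V(u)+o(r^2)$ as $r\to\infty$. Also, $J*\bar v$ is uniformly continuous.

\begin{lemma}[Bubble]\label{lem:bubble}
Let $e^{-\gamma}<\kappa<\kappa^*$. There is a uniformly continuous $f\colon\R^2\to[0,\gamma]$ such that $\psi\triangleq m_\kappa(f)$ satisfies $J*\psi\le f$, and $\Lambda\triangleq\{\psi<1\}$ is a bounded open set containing $o$.
\end{lemma}
\begin{proof}
Let $u_*$ minimize $V$. By (\ref{eq:V}), $V(u_*)<V(1)$. Since $V'(0+)=-\infty$, the point $u_*$ is interior, so $u_*=m_\kappa(\gamma u_*)$. Take $\omega=1$ and $v_0=u_*$. Then $v_0'\ge v_0$. For large $r$, the limit in (\ref{eq:fix}) has $\mathcal E(v)<\mathcal E(1)$, so $v<1$ somewhere.

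Let $f=J*\bar v$. Then $\psi=v$ on $O$ and $\psi\le\bar v$ everywhere, so $J*\psi\le f$. The open set $\Lambda$ is non-empty. It is bounded because $f\to\gamma$ at infinity and $\kappa e^\gamma>1$. Translate $f$ so that $o\in\Lambda$.
\end{proof}

\begin{lemma}[Droplet]\label{lem:droplet}
Let $\kappa>\kappa^*$. There are a ball $S\supset b(o,1)$ and continuous, compactly supported $u_0,\dots,u_n\colon\R^2\to[0,1]$ such that
\[
u_0\le\ind_S,\quad u_{k+1}\le\kappa e^{J*u_k},\quad\kappa e^{J*u_n}\ge1\text{ on }S.
\]
\end{lemma}
\begin{proof}
Choose $\varepsilon>0$ with $\kappa'\triangleq\kappa e^{-\varepsilon}>\kappa^*$. Run the iteration at load $\kappa'$ with $\omega=0$ and $v_0=1$, and let $\varphi=\bar v$ be the extended limit. Since $\int\varphi\,(J*\varphi)\le\gamma\int\varphi^2$,
\[
\int_OV(\varphi)\le\mathcal E(v)\le\pi r^2V(1)+o(r^2).
\]
By (\ref{eq:V}), the minimum of $V$ on $[0,e^{-\varepsilon}]$ exceeds $V(1)$. So for large $r$, there is $y_0\in O$ with $\varphi(y_0)>e^{-\varepsilon}$. With $f=J*\varphi$, we have $\varphi\le\kappa'e^f$ everywhere, and hence $\kappa e^{f(y_0)}\ge1$.

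Choose $\delta>0$ such that $f$ varies by at most $\varepsilon$ over distance $\delta$, and $n$ with $n\delta\ge2r+1$. Let $S=b(o,r+1)$, and let $u_0$ be continuous with $\ind_O\le u_0\le\ind_S$. Set $u_{k+1}=\chi\,m_\kappa(J*u_k)$, where $\chi$ is a continuous, compactly supported cutoff equal to one on $b(o,r+n\delta)$.

We claim that $u_k\ge\varphi(\cdot-x)$ whenever $\|x\|\le k\delta$. This holds for $k=0$. If it holds for $k$ and $x$, and $\|x'-x\|\le\delta$, then
\[
\kappa e^{(J*u_k)(y)}\ge\kappa e^{f(y-x)}\ge\kappa'e^{f(y-x')}\ge\varphi(y-x'),
\]
which proves it for $k+1$ and $x'$. For $y\in S$, take $x=y-y_0$ to get $(J*u_n)(y)\ge f(y_0)$.
\end{proof}

\section{Networks with Slow Repair}\label{sec:repair}
This section isolates the multiscale argument. It does not refer to queues. All intervals are intervals of integers.

\subsection{Definitions}
\begin{definition}[Repair system]\label{def:repair}
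Let $\mathcal R\subset\Z^2$ be a deterministic set of \emph{regular} sites. Each $x\in\mathcal R$ has a random set $Z_x\subset\{1,2,\dots\}$ of \emph{errors} and a random set $E_x\subset\{1,2,\dots\}$ of \emph{bad} times. All other times, including those $\le0$, are \emph{good}. This is an \emph{$(a,\eta)$-repair system}, with $a\ge2$ an integer, if the following hold.
\begin{itemize}
\item[(S1)] If $n\in E_x$ and $n-1\notin E_x$, then $n\in Z_x$.
\item[(S2)] If $x,y\in\mathcal R$ are nearest neighbors and $m\notin E_x$, then for all $n>m$,
\[
|E_x\cap(m,n]|\le a\,|(Z_x\cup E_y)\cap(m,n]| .
\]
\item[(S3)] For every finite set $\mathcal A$ of pairs $(x,n)$,
\[
\Pr\big(n\in Z_x\text{ for all }(x,n)\in\mathcal A\big)\le\eta^{|\mathcal A|}.
\]
\end{itemize}
\end{definition}
In words, a site fails only through an error, and a good neighbor repairs it in a time proportional to the neglect it has suffered. It suffices to check (S2) for \emph{runs}, that is, when $(m,n]\subset E_x$. The general case follows by summing over runs.

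\subsection{Renormalization}
Fix $L\ge21$ and let $T=a^{7L}$. Tile $\Z^2$ by $L\times L$ blocks, and time by the cells $C_n=((n-1)T,nT]$. A block $\bx$ is regular if at most one of its sites is not. Let $\bx^\circ=\bx\cap\mathcal R$. A time is \emph{clear} for $\bx$ if it is good for all sites of $\bx^\circ$. For $n\ge1$, we define:
\begin{itemize}
\item $n\in Z_\bx$ if there are at least $L^2-1$ errors in $\bx^\circ\times(C_{n-1}\cup C_n)$;
\item $n\in E_\bx$ if $n\in Z_\bx$ or $C_{n-1}$ contains no clear time.
\end{itemize}

\begin{lemma}[One step]\label{lem:step}
If $\eta\le a^{-16L}$, the regular blocks form an $(a^{4L},\eta^{L^2/5})$-repair system. If $n\notin E_\bx$, then $C_n$ contains a clear time for $\bx$.
\end{lemma}
\begin{proof}
Let $m$ be clear for $\bx$, and let $y$ be a regular site in $\bx^\circ$ or adjacent to it. Every site of $\bx^\circ$ is reached from $y$ in at most $2L+1$ steps through $\bx^\circ$. Suppose that in $(m,n]$ the site $y$ has at most $b$ bad times, and each site of $\bx^\circ$ has at most $z$ errors. By (S2), the $k$-th site of such a path has at most $a^k(b+2z)$ bad times in $(m,n]$. With $\Gamma\triangleq2L^2a^{2L+1}$, it follows that
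\begin{equation}\label{eq:clear}
\#\{\text{non-clear times in }(m,n]\}\le\Gamma(b+z).
\end{equation}
Let $K\triangleq\Gamma L^2$. Since $a\ge2$ and $L\ge21$, we have $T\ge8\Gamma K$, $4\Gamma+4\le a^{4L}$, and $2L^2T\le a^{8L}$.

\emph{Property (S1).} Let $n\ge1$ and $n\notin E_\bx$. There is a clear time $m\in C_{n-1}$. Since $|\bx^\circ|\ge L^2-1$, some $y\in\bx^\circ$ has no error in $C_{n-1}\cup C_n$. By (S1), it stays good on $(m,nT]$. Applying (\ref{eq:clear}) with $b=0$ and $z=L^2$ shows that
\begin{equation}\label{eq:K}
C_n\text{ has at most }K<T\text{ non-clear times}.
\end{equation}
This also holds for $n\le0$. It proves the last claim of the lemma, and (S1) for blocks.

\emph{Property (S2).} Let $\bx,\by$ be adjacent regular blocks, with $m\notin E_\bx$ and $(m,n]\subset E_\bx$. Let $w=|(Z_\bx\cup E_\by)\cap(m,n]|$. By (S1), $w\ge1$. Choose $y\in\by^\circ$ adjacent to $\bx^\circ$. By (\ref{eq:K}), there is a time $m'$ that is clear for $\bx$ among the last $K+1$ times of $C_m$. On $(m',nT]$, using (\ref{eq:K}) for $\by$, we can take
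\[
b=K+wT+(n-m)K,\qquad z=K+wT+(n-m)L^2 .
\]
For each $k\in(m+1,n]\setminus Z_\bx$, the cell $C_{k-1}$ has no clear time for $\bx$. Hence (\ref{eq:clear}) gives
\[
(n-m-1-w)T\le2\Gamma wT+4\Gamma K(n-m).
\]
The last term is at most $(n-m)T/2$. Therefore $n-m\le(4\Gamma+4)w\le a^{4L}w$.

\emph{Property (S3).} In a finite set $\mathcal A$ of pairs $(\bx,n)$, at least half have the same parity of $n$. Their regions $\bx^\circ\times(C_{n-1}\cup C_n)$ are disjoint, and each has at most $2L^2T\le\eta^{-1/2}$ points. A union bound over the positions of the errors bounds the probability in (S3) by
\[
(2L^2T\eta)^{(L^2-1)|\mathcal A|/2}\le\eta^{L^2|\mathcal A|/5}.\qedhere
\]
\end{proof}

We iterate this step with $L_k=21+k$ at level $k=0,1,\dots$, the sites being the blocks of level $0$. A site is \emph{protected} if it and all the blocks containing it are regular. This depends only on $\mathcal R$.

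\begin{theorem}[Length of bad runs]\label{thm:repair}
In an $(a,a^{-336})$-repair system, every protected site $x$ satisfies
\[
\sup_n\Pr\big((n-M,n]\subset E_x\big)\le\exp\big(-(\log M)^{2-o(1)}\big)
\]
as $M\to\infty$, where the $o(1)$ term depends only on $a$ and $M$.
\end{theorem}
\begin{proof}
Let $a_0=a$, $\eta_0=a^{-16L_0}$, $a_{k+1}=a_k^{4L_k}$, and $\eta_{k+1}=\eta_k^{L_k^2/5}$. The condition $\eta_k\le a_k^{-16L_k}$ is inherited from level to level, because $L_k^2\ge20(L_k+1)$. So Lemma~\ref{lem:step} applies at every level, with $T_k=a_k^{7L_k}$.

Let $e_k(n)$ be the probability that the level-$k$ block of $x$ is bad at its time $n$. Suppose that the next block is good in the cell containing $n$, and that the level-$k$ block has no error in that cell or the previous one. Then the level-$k$ block is good at $n$, by (S1). Hence
\[
e_k(n)\le e_{k+1}(\lceil n/T_k\rceil)+2T_k\eta_k ,
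\]
and $2T_k\eta_k\le\eta_k^{1/2}$. Since $e_j(1)\le\eta_j\to0$, iterating gives
\[
e_k(n)\le\sum_{j\ge k}\eta_j^{1/2}\le2\eta_k^{1/2}.
\]

One time unit at level $k$ spans $T_0\cdots T_{k-1}=(a_1\cdots a_k)^{7/4}\le a_k^2$ original times. If the level-$k$ block of $x$ is good in such a unit, then $x$ has a good time in it, by repeated use of the last claim of Lemma~\ref{lem:step}. So the probability in the theorem is at most $2\eta_k^{1/2}$ whenever $M\ge2a_k^2$.

Take the largest such $k$. Then $\log M\le1+8L_k\log a_k$, while
\[
\log\frac1{\eta_k}=80^{-k}\Big(\frac{\log a_k}{\log a_0}\Big)^2\log\frac1{\eta_0}.
\]
Since $\log a_k\ge k!\log a_0$, both $80^k$ and $L_k$ are $(\log a_k)^{o(1)}$. The claim follows.
\end{proof}

\section{Performance Guarantees Below the Threshold}\label{sec:below}
We condition on $\Phi$, except in the last subsection.

\subsection{Below the Full-Buffer Rate}
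Let $\lambda<\lfb$, and apply Lemma~\ref{lem:mean} with $u\equiv1$, $R=1$, and a small $\varepsilon$. Consider a link at distance less than one from a point that is $\varepsilon_0$-regular from above. Its service dominates the i.i.d.\ service that it would receive if all other links were busy. By (\ref{eq:P}) and Jensen's inequality, the latter has rate at least $pe^{-\gamma-2\varepsilon}>\lambda$ for large $N$. So $\bar F_i(q)\le Ce^{-cq}$.

With Lemma~\ref{lem:reg}, this proves the first part of Theorem~\ref{thm:tail}, and the first two parts of Theorem~\ref{thm:main} for $\lambda<\lfb$. From now on, $\lfb\le\lambda<\lambda^*$.

\subsection{From Queues to a Repair System}
Choose $\varepsilon\in(0,1)$ with $\kappa\triangleq e^{6\varepsilon}\lambda/p<\kappa^*$, and let $f,\psi,\Lambda$ be given by Lemma~\ref{lem:bubble}. Choose $\delta\in(0,1)$ such that $b(o,\delta)\subset\Lambda$ and $f$ varies by at most $\varepsilon$ over distance $\delta$. Choose $R$ with $\Lambda\subset b(o,R-1)$. Let $D$ and $\varepsilon_0$ be given by Lemma~\ref{lem:mean} for $R$, $\varepsilon$, and $\psi$. None of these depend on $N$.

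The sites are the points $z\in\delta\Z^2$. A site is regular if it is $\varepsilon_0$-regular from above. Its \emph{zone} is $\mathcal L_z=\{j\colon x_j-z\in\Lambda\}$. Every link belongs to the zone of a nearest site. For $j\in\mathcal L_z$, let
\[
s_{z,j}\triangleq e^{-f(x_j-z)-5\varepsilon},\quad\text{so that}\quad\frac{\lambda}{ps_{z,j}}=e^{-\varepsilon}\psi(x_j-z).
\]
In particular, $ps_{z,j}-\lambda\ge2\beta$, where $\beta\triangleq\lambda\varepsilon/2$.

Frame $n$ consists of the slots $(n-1)N\le t<nN$. Let $\tilde Q_j^{z,n}$ be the reference queue with parameter $s_{z,j}$ and start time $(n-1)N$. Site $z$ is \emph{calm}\ at time $nN$ if $Q_j(nN)\le\tilde Q^{z,n}_j(nN)$ for all $j\in\mathcal L_z$. All sites are calm at time $0$.

Frame $n\ge1$ is an error at $z$ unless both of the following hold.
\begin{itemize}
\item[(E1)] For all $j\in\mathcal L_z$, the values $\tilde Q_j^{z,n-1}((n-1)N)$ and $\tilde Q_j^{z,n}(nN)$ are at most $\beta N$, and
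\[
\sum_{t\text{ in frame }n}\big[A_j(t)-X_j(t)\ind(U_j(t)\le s_{z,j})\big]\le-\beta N.
\]
\item[(E2)] For all $t$ in frame $n$ and all $x_i\in b(z,R)$,
\[
\sum_{x_j\in b(z,D)}g_{ij}X_j(t)\tilde B_j(t)\le f(x_i-z)+2\varepsilon,
\]
where $\tilde B_j(t)=\ind(\tilde Q_j^{z,n-1}(t)>0)$ for $j\in\mathcal L_z$, and $\tilde B_j(t)=1$ otherwise.
\end{itemize}
Frame $n\ge1$ is good at $z$ if $z$ is calm at time $(n-1)N$ and the frame is not an error at $z$. Otherwise it is bad.

\begin{lemma}\label{lem:queue}
Let $a=3+\lceil1/\beta\rceil$. For large $N$, the regular sites form an $(a,a^{-336})$-repair system. If frame $n$ is good at a regular site $z$, then $Q_j(nN)\le\beta N$ for all $j\in\mathcal L_z$.
\end{lemma}
\begin{proof}
\emph{Step 1: a good frame bounds the interference.} Let frame $n$ be good at a regular site $y$. Suppose that $Q_j(t)\le\tilde Q_j^{y,n-1}(t)$ for all $j\in\mathcal L_y$ at some slot $t$ of the frame. This is true at its first slot. By (E2) and the first bound of Lemma~\ref{lem:mean}, $I_i(t)\le f(x_i-y)+3\varepsilon$ for $x_i\in b(y,R)$. By (\ref{eq:P}), for large $N$,
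\[
P_i(t)\ge e^{-f(x_i-y)-4\varepsilon},\qquad x_i\in b(y,R).
\]
This is at least $s_{y,i}$ for $i\in\mathcal L_y$, so the comparison property extends the domination to $t+1$. The displayed bound thus holds throughout the frame. By the choice of $\delta$ and $R$, if $z$ is $y$ or a neighbor of $y$, then
\begin{equation}\label{eq:help}
P_j(t)\ge s_{z,j}\text{ for all }j\in\mathcal L_z\text{ and all }t\text{ in frame }n.
\end{equation}

\emph{Step 2: low interference drains a zone.} Let $H_n=\max_{j\in\mathcal L_z}Q_j(nN)$, or $0$ if the zone is empty. Suppose that (\ref{eq:help}) holds and that frame $n$ is not an error at $z$. Take $j\in\mathcal L_z$. If $Q_j$ vanishes at some time in $[(n-1)N,nN]$, comparison gives $Q_j(nN)\le\tilde Q_j^{z,n}(nN)\le\beta N$. Otherwise, (E1) gives $0<Q_j(nN)\le Q_j((n-1)N)-\beta N$. Hence
\begin{equation}\label{eq:drain}
H_n\le\max\{H_{n-1}-\beta N,\ \beta N\},
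\end{equation}
and $z$ is calm at time $nN$ if $H_{n-1}\le\beta N$.

If frame $n$ is good at $z$, then $H_{n-1}\le\beta N$ by calmness and (E1). Steps 1 and 2 then show that $H_n\le\beta N$ and that $z$ is calm at time $nN$. This proves (S1) and the last claim of the lemma.

\emph{Step 3: property (S2).} Let $y,z$ be regular neighbors, with $m\notin E_z$ and $(m,n]\subset E_z$. Let $w=|(Z_z\cup E_y)\cap(m,n]|\ge1$. Call the other frames of $(m,n]$ \emph{helpful}. Step 2 applies to each of them.

Consider a helpful frame $k$ with $H_{k-1}\le\beta N$. It leaves $z$ calm, so either $k=n$ or frame $k+1$ is an error at $z$. There are at most $w+1$ such frames.

To count the other helpful frames, let $h_k=\max\{1,\lceil H_k/(\beta N)\rceil\}$, so that $h_m=1$. By (\ref{eq:drain}), $h$ never increases in a helpful frame, and it decreases if $H_{k-1}>\beta N$. In any frame, a queue grows by at most $N$, so $h$ grows by at most $\lceil1/\beta\rceil$. There are thus at most $\lceil1/\beta\rceil w$ helpful frames with $H_{k-1}>\beta N$. In total,
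\[
n-m\le w+(w+1)+\lceil1/\beta\rceil w\le aw .
\]

\emph{Step 4: property (S3).} At a regular site, $b(z,D)$ contains $O(N)$ links. For each $j$, (E1) fails with probability $O(e^{-cN})$, by the geometric tail and Hoeffding's inequality. The terms of the sum in (E2) are independent. By the load property, Lemma~\ref{lem:mean}, and Lemma~\ref{lem:bubble}, its mean is at most
\[
p\sum_jg_{ij}\psi(x_j-z)\le f(x_i-z)+\varepsilon .
\]
So a frame is an error with probability $O(N^2e^{-cN})$.

Whether frame $n$ is an error at $z$ depends only on the marks of the links in $b(z,D)$ during frames $n-1$ and $n$. Any finite set of pairs $(z,n)$ therefore contains a subset of proportion $c_0$ whose error events are independent, where $c_0>0$ depends only on $D/\delta$. Thus (S3) holds with $\eta=O(N^2e^{-cN})^{c_0}$, which tends to zero.
\end{proof}

\subsection{Regulated Networks}
Let link $i$ lie in the zone of a protected site $z$. If one of the last $M$ frames completed by time $t$ is good at $z$, then $Q_i(t)\le(M+1)N$ by Lemma~\ref{lem:queue}. The same bound is trivial if fewer than $M$ frames have been completed. Theorem~\ref{thm:repair} now gives
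\begin{equation}\label{eq:tail}
\bar F_i(q)\le\zeta(q)=\exp\big(-(\log q)^{2-o(1)}\big),
\end{equation}
where $\zeta$ depends only on $a$ and $N$.

Under ball regulation, all sites are regular for large $N$, by Lemma~\ref{lem:reg}. They are then all protected. This proves the first part of Theorem~\ref{thm:main}.

\subsection{Poisson Networks}
By Lemma~\ref{lem:reg}, any $n$ given sites are all irregular with probability at most $\xi_N^n$. An irregular block contains two irregular blocks of the previous level, and the blocks of one level are disjoint. By a union bound, the same property holds at level $k$ with a parameter $\xi^{(k)}$, where
\[
\xi^{(0)}=\xi_N,\qquad\xi^{(k+1)}=L_k^4\,(\xi^{(k)})^2 .
\]
Once $\xi_N\sup_kL_k^42^{-k}\le1/2$, induction gives $\xi^{(k)}\le2^{-k}\xi_N$. So the site $o$ is protected with probability at least $1-2\xi_N$.

On this event, (\ref{eq:tail}) holds for all links in the square $\Delta$ of side $\delta$ centered at $o$. By stationarity and the Cauchy--Schwarz inequality, the fraction of links violating (\ref{eq:tail}) is at most
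\[
\frac{\sqrt{2\xi_N\,\Ex[\Phi(\Delta)^2]}}{N\delta^2},
\]
which tends to zero. This proves the second part of Theorem~\ref{thm:main}.

\section{Limits of Performance Guarantees}\label{sec:above}

\subsection{Overload Above the Threshold}
Let $\lambda>\lambda^*$. Choose $\varepsilon\in(0,\gamma)$ with $\kappa\triangleq e^{-5\varepsilon}\lambda/p>\kappa^*$, and take $S$ and $u_0,\dots,u_n$ from Lemma~\ref{lem:droplet}. Let $R$ be an integer such that $b(o,R)$ contains $S$ and all the supports. Let $\varepsilon_0$ be given by Lemma~\ref{lem:mean}.

We show that for large $N$, if $z$ is $\varepsilon_0$-regular, all links in $z+S$ are overloaded. By Lemma~\ref{lem:reg}, this proves the third part of Theorem~\ref{thm:main}. Translate so that $z=o$.

\emph{Step 1: a saturated ball overloads itself.} Let
\[
s_k(y)\triangleq\min\{1,e^{-(J*u_k)(y)+4\varepsilon}\}.
\]
Then $\lambda/(ps_k)\ge\kappa e^{J*u_k}\ge u_{k+1}$ for $k<n$, and $ps_n\le\lambda e^{-\varepsilon}$ on $S$. By the load property and Dini's theorem, there is an integer $T$ with the following property. For all $s\in[e^{-\gamma},1]$, a reference queue with parameter $s$ and age at least $T$ is busy with probability at least $(1-\varepsilon/\gamma)\min\{1,\lambda/(ps)\}$.

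Fix a slot $t$ and let $t_k=t-(n-k)T$. Let $\tilde B_j^0=\ind(x_j\in S)$. For $0\le k<n$, let $\tilde B_j^{k+1}$ be the busy indicator of the reference queue with parameter $s_k(x_j)$ and start time $t_k$. Let $\mathcal W_t$ be the event that
\begin{equation}\label{eq:W}
\sum_{x_j\in b(o,R)}g_{ij}X_j(v)\tilde B_j^k(v)\ge(J*u_k)(x_i)-3\varepsilon
\end{equation}
for all $0\le k\le n$, all slots $v\in[t_k,t]$, and all $x_i\in b(o,R)$. Each term satisfies $\Ex\tilde B_j^k(v)\ge(1-\varepsilon/\gamma)u_k(x_j)$. By Lemma~\ref{lem:mean}, the sum has mean at least $(J*u_k)(x_i)-2\varepsilon$. Hoeffding's inequality gives $\Pr(\mathcal W_t^c)=O(Ne^{-cN})$.

Suppose that $\mathcal W_t$ occurs and that all links in $S$ are busy during $[t_0,t]$. We claim that $P_i(v)\le s_k(x_i)$ for all $k$, all $v\in[t_k,t]$, and all $x_i\in b(o,R)$. By (\ref{eq:P}) and (\ref{eq:W}), for large $N$, the claim for $k$ follows from $B_j\ge\tilde B_j^k$ on $[t_k,t]$ for all $x_j\in b(o,R)$. For $k=0$ this is the hypothesis. For $k+1$ it follows from the claim for $k$ by comparison. In particular, $P_i(t)\le s_n(x_i)$ for $x_i\in S$.

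\emph{Step 2: saturation persists.} For $x_i\in S$, let
\[
Y_i(t)\triangleq A_i(t)-X_i(t)\ind(U_i(t)\le s_n(x_i))-\ind(\mathcal W_t^c).
\]
This sequence is stationary and finitely dependent. For large $N$, its mean is at least $2\beta$, where $\beta=\lambda(1-e^{-\varepsilon})/4$. By the law of large numbers, there is an integer $H$ such that, with positive probability,
\begin{equation}\label{eq:esc}
H-nT+\sum_{nT\le v<t}Y_i(v)\ge1+\beta t
\end{equation}
for all $t\ge nT$ and all $x_i\in S$. This event depends only on the marks from slot $0$ on.

Suppose that (\ref{eq:esc}) holds and that the queues in $S$ hold at least $H$ packets each at time $0$. They are then busy up to time $nT$. As long as they stay busy, Step 1 shows that $Q_i(t)$ is at least the left side of (\ref{eq:esc}). By induction, $Q_i(t)\ge1+\beta t$ for all $t\ge nT$.

\emph{Step 3: saturation occurs.} Suppose that in each of the slots $-H,\dots,-1$, every link in $S$ receives a packet and has $U_i>e^{-\theta W/\ell(\tau)}$. Then each of these queues holds at least $H$ packets at time $0$, whatever the earlier state. This event has positive probability and is independent of (\ref{eq:esc}). The marks are ergodic under time shifts, so a.s.\ some shift of the two events by at least $H$ slots occurs. All links in $S$ are therefore overloaded.

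\subsection{Latency Above the Full-Buffer Rate}
It remains to prove the lower bound in the second part of Theorem~\ref{thm:tail}. The upper bound is (\ref{eq:tail}).

Let $\lambda>\lfb$, and apply Lemma~\ref{lem:mean} with $u\equiv1$, $z=x_i$, and a small $\varepsilon$. It gives $p\sum_{x_j\in b(x_i,D)}g_{ij}\ge\gamma-2\varepsilon$ for all links. Let $\Sigma_i(t)$ be the service indicator that link $i$ would have if exactly the links in $b(x_i,D)$ were busy. It is i.i.d.\ in $t$, with mean at most
\[
p\prod_{x_j\in b(x_i,D)}\Big(1-\frac{pg_{ij}}{1+g_{ij}}\Big)\le\lambda-2\beta
\]
for some $\beta>0$ and large $N$. It bounds the true service indicator from above whenever all these links are busy.

Fix $N$ and a link $0$. The ball $b(x_0,r)$ contains $O(r^2)$ links. Let $H=\lceil C\log r\rceil$ with $C$ large. By the Chernoff bound and a union bound, with probability at least $1/2$,
\begin{equation}\label{eq:lund}
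\sum_{0\le v<t}\big(A_i(v)-\Sigma_i(v)\big)\ge\beta t-H
\end{equation}
for all $t\ge0$ and all links in the ball. As in Step 3 above, the preceding $H$ slots load each of these queues with $H$ packets with probability $\exp(-O(r^2H))$, independently of (\ref{eq:lund}). Assume both events, with time counted from the end of the loading.

Let $t_0=H$ and $t_{k+1}=t_k+\lceil\beta t_k\rceil$. All links in $b(x_0,r)$ are busy before time $t_0$. Suppose that all links in $b(x_0,r-kD)$ are busy before time $t_k$. By (\ref{eq:lund}), each link in $b(x_0,r-(k+1)D)$ has $Q_i(t_k)\ge\beta t_k$, so it is busy before time $t_{k+1}$. With $k=\lfloor r/D\rfloor-2$, we obtain $Q_0(t_k)\ge\beta(1+\beta)^k$. Choosing $r$ proportional to $\log q$ gives
\[
\bar F_0(q)\ge\exp\big(-O((\log q)^2\log\log q)\big).
\]
This completes the proof of Theorem~\ref{thm:tail}.

\section{Discussion}
In the dense regime, these results say exactly how conservative the full-buffer guarantee is. It is tight for exponential latency tails. It is tight for stability if and only if $\gamma\le1$. For $\gamma>1$, the same ball regulation keeps all links stable up to $\lambda^*$, and no further in general. The comparison is at a given access probability. Since $\lmf$ is the largest full-buffer rate over access probabilities at most $p$, and $\lambda^*\le\lmf$, the full-buffer bound also becomes tight once $p$ is optimized.

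The theorems are asymptotic in the density. They give no explicit value of $N$ from which they apply, and they say nothing at $\lambda=\lambda^*$. The threshold at a fixed density remains open. So does the other natural dense limit, with $\theta$ fixed and $p$ of order $1/N$. There, the outcomes in one slot are strongly dependent, and the independent reference queues are not available. Theorem~\ref{thm:repair} does not depend on the radio model and may be of use in both problems.

\appendix

\subsection{Proof for Lemma~\ref{lem:reg}}\label{app:reg}
1) A strong regulation holds a.s.\ for all centers and radii at once \cite[Sec.~III-B]{FB}. Hence $\Phi(b(y,r))\le\sigma+\rho\sqrt Nr+\pi Nr^2$ for all $y$ and $r$. For a perturbed lattice, $|\Phi(b(y,r))-\pi Nr^2|\le C(1+\sqrt Nr)$. Both claims follow.

2) By the ergodic theorem, $\Phi_1(b(o,r))/r^2\to\pi$ a.s. So the bound $\Phi(b(o,r))\le10Nr^2$ holds for all $r\ge1$ with probability tending to one. Also, $\Phi(O)/N$ tends in $L^1$ to the area of $O$, for every ball $O$. Each ball $b(y,\varepsilon)$ with $y\in b(o,1/\varepsilon)$ lies between two balls of nearly the same area from a fixed finite family. Hence $o$ is $\varepsilon$-regular with probability tending to one.

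The fraction of links with no $\varepsilon$-regular point at distance less than one is at most
\[
\Ex\big[\Phi(b(o,1))\ind(o\text{ is not }\varepsilon\text{-regular})\big]/(\pi N).
\]
This tends to zero by uniform integrability.

3) If no point of $\mathcal A$ is regular from above, then at least half of its points violate the same one of the two conditions. There are at most $2^{|\mathcal A|}$ subsets of $\mathcal A$. So it suffices to prove the claim for each condition separately.

The condition on balls of radius $\varepsilon$ depends on $\Phi$ in a bounded neighborhood, and by part 2) it fails with probability tending to zero. A fixed proportion of the points of $\mathcal A$ have disjoint neighborhoods, which gives the claim for this condition.

For the other condition, the Chernoff bound gives
\[
\Pr\big(\Phi(b(z,r))>10Nr^2\big)\le e^{-4Nr^2}.
\]
Suppose that every $z\in\mathcal A$ has such a ball, of integer radius $r_z$. By the Vitali covering lemma, there is a disjoint subfamily whose threefold enlargements cover $\mathcal A$. Its radii satisfy $\sum r_z^2\ge c|\mathcal A|$, where $c>0$ depends only on $\delta$. Summing over subfamilies and radii, and using independence on disjoint balls, the probability is at most
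\[
e^{-2cN|\mathcal A|}\Big(1+\sum_{r\ge1}e^{-2Nr^2}\Big)^{|\mathcal A|}\le\big(2e^{-2cN}\big)^{|\mathcal A|}.
\]

\subsection{Proof for Lemma~\ref{lem:mean}}\label{app:mean}
Take $N$ large enough that $\tau\le1$ and $\ell(\tau)\ge1/2$, and take $D\ge2R+2$. For $x_j\notin b(z,D)$, we have $\|x_j-y_i\|\ge\|x_j-z\|/2$. Summing over dyadic shells,
\[
\sum_{x_j\notin b(z,D)}g_{ij}\le\frac{2\vartheta}{N}\sum_{k\ge0}10N(2^{k+1}D)^2\,\ell(2^{k-1}D).
\]
The right side is at most a constant times $\int_{D/4}^\infty r\ell(r)\dd r$. Fix $D$ so that this bound, and the integral of $J$ outside $b(o,D/2)$, are below $\varepsilon/4$.

Let $\phi(x)=J(x-y_i)u(x-z)$. For $j\neq i$, we have $pg_{ij}u(x_j-z)=\phi(x_j)/(N\ell(\tau))$. The function $\phi$ has a modulus of continuity $\varpi$ that does not depend on $i$, $z$, or $N$. Take $\varepsilon_0\le1/(D+1)$. Averaging over balls of radius $\varepsilon_0$ gives
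\begin{align*}
\sum_{x_j\in b(z,D)}\phi(x_j)&\le\int_{b(z,D+1)}\big(\phi(y)+\varpi(\varepsilon_0)\big)\frac{\Phi(b(y,\varepsilon_0))}{\pi\varepsilon_0^2}\dd y\\
&\le(1+\varepsilon_0)N\Big(\int\phi+\pi(D+1)^2\varpi(\varepsilon_0)\Big).
\end{align*}
If $z$ is $\varepsilon_0$-regular, the same averaging gives
\[
\sum_j\phi(x_j)\ge(1-\varepsilon_0)N\Big(\int_{b(z,D)}\phi-\pi D^2\varpi(\varepsilon_0)\Big).
\]
Finally, $\int\phi=(J*u)(y_i-z)$, which differs from $(J*u)(x_i-z)$ by $o(1)$ as $\tau\to0$. The omitted term $j=i$ contributes $O(1/N)$, and $\ell(\tau)\to1$. Taking $\varepsilon_0$ small and then $N$ large proves the lemma.

\end{document}
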